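# Exact anti-Zeno–Zeno crossover in holographic deep thermalization: state designs from one bath qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeatedly measuring and resetting a small bath turns fixed Hamiltonian evolution into a source of random states. The frame potential of this process has so far been described by formulas borrowed from random circuits and by a lower bound in the Zeno regime. We determine it rigorously, at large system size, for one Hamiltonian that is drawn from the Gaussian unitary ensemble and reused in every round. The result covers every bath size, measurement interval $\Delta t$ and order $K$. The frame potential is the sum of an exponentially decaying term and a plateau, equal to $C_K$ times the Haar value. For long intervals we obtain $C_K$ in closed form. For short intervals $C_K-1$ vanishes linearly in $\Delta t$. Frequent measurement therefore removes the floor associated with a small bath, and one bath qubit yields approximate designs of any fixed order and accuracy in a time linear in the number of system qubits. For arbitrary Hamiltonians, including local ones, we also replace the Zeno lower bound by an exact asymptotic formula.

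## I. Introduction

Measuring a bath that is entangled with a system leaves the system in a random pure state. In deep thermalization, the ensemble of these states approaches the Haar ensemble when the bath is large [1,2]. Holographic deep thermalization (HDT) reuses a small bath through many rounds of evolution, measurement and reset [3]. For an independent Haar-random unitary in each round, Ref. [3] computed the first frame potential exactly. At order $K$ it obtained an approximate lower bound, which saturates at $1+(2^K-1)/2^{n_{\rm b}}$ times the Haar value for $n_{\rm b}$ bath qubits. Accuracy $\epsilon$ then requires about $K+\log_2(1/\epsilon)$ bath qubits. The exact higher-order frame potential was left open.

Feng and Zhuang [4] replaced the random unitaries by a fixed Hamiltonian. At fixed total time $T$, they observed that the frame potential first falls and then rises with the number $n$ of measurements, in analogy with the anti-Zeno and Zeno effects [5,6]. They described the fall with the circuit formulas of Ref. [3]. For the rise they derived the lower bound $F^{(K)}\gtrsim\exp[-O(T^{\alpha+1}/n^\alpha)]$, with $\alpha=1$ or $3$.

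Other solvable settings rely on a large bath or on special dynamics. Random-matrix models, including Gaussian Hamiltonians, have been analyzed for a single round of measurement [7–9]. Haar statistics arise in dual-unitary circuits and in circuits with random unitary kicks at the boundary [1,10,11]. They also arise under continuous monitoring by jump operators that form a unitary 1-design, and whose number is therefore exponential in the system size [12].

In this work we solve HDT for a fixed Hamiltonian from the Gaussian unitary ensemble (GUE) and a bath of constant size. To our knowledge, this is the first rigorous solution of the higher-order frame potential in this setting. It covers the whole crossover and shows that the Zeno regime, although slow, produces better designs than Haar-random unitaries with the same bath.

## II. Overview

Let $d=2^{n_{\rm s}}$ and $q=2^{n_{\rm b}}\ge2$ be the system and bath dimensions, and put $\gamma=1-1/q$. Our main result, Theorem 1, is that for a typical GUE Hamiltonian

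$$F^{(K)}(n)=(1+o(1))\left[Z_K(n)+C_KF^{(K)}_{\rm Haar}\right]\qquad(d\to\infty).\tag{1}$$

It holds for up to exponentially many measurements in $n_{\rm s}$. The first term decays as $e^{-\kappa_Kn+o(n)}$, so the plateau is reached at

$$n_*=Kn_{\rm s}\ln2/\kappa_K .\tag{2}$$

We give $Z_K$, $\kappa_K$ and $C_K$ for every interval $\Delta t=T/n$. Theorems 2 and 3 evaluate their limits, with $I_K$ an explicit integral:

| | $\Delta t\to\infty$ | $\Delta t\to0$ |
|---|---|---|
| $\kappa_K$ | $\ln q$ | $2\gamma\Delta t^2$ |
| $C_K$ | $\gamma\sum_{j\ge0}q^{-j}(1+\gamma j)^K$ | $1+I_K\Delta t/\sqrt q$ |

The decay rate per unit time, $\kappa_K/\Delta t$, vanishes at both ends. This is the anti-Zeno–Zeno crossover. The plateau behaves differently: it descends to the Haar value at the Zeno end.

Theorem 4 concerns arbitrary Hamiltonians at fixed size and fixed $T$. It gives the exact exponent and coefficient of $1-F^{(K)}$ as $n\to\infty$.

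## III. Set-up

Each round applies $e^{-iH\Delta t}$, measures the bath in the computational basis and resets it to $|0\rangle$. Outcome $a$ acts on the system as

$$M_a=\langle a|e^{-iH\Delta t}|0\rangle,\qquad a=0,\dots,q-1.$$

We call an outcome $a\neq0$ a *jump*. For a record $z=(z_1,\dots,z_n)$, put $M_z=M_{z_n}\cdots M_{z_1}$. From the initial state $\psi$, the record occurs with probability $P_z=\|M_z\psi\|^2$ and leaves the state $\psi_z=M_z\psi/\sqrt{P_z}$. The frame potential is

$$F^{(K)}(n)=\sum_{z,z'}P_zP_{z'}|\langle\psi_z|\psi_{z'}\rangle|^{2K}\ \ge\ F^{(K)}_{\rm Haar}=\binom{d+K-1}{K}^{-1}.$$

As in Ref. [3], the ensemble is an $\epsilon$-approximate $K$-design if $F^{(K)}\le(1+\epsilon)F^{(K)}_{\rm Haar}$.

Except in Theorem 4, $H$ is a $qd\times qd$ GUE matrix with $\mathbb E|H_{ij}|^2=1/(qd)$, drawn once. The initial state is arbitrary but independent of $H$. The limiting spectrum is the semicircle on $[-2,2]$, with Fourier transform

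$$f(t)=J_1(2t)/t .$$

As $d\to\infty$, normalized traces of fixed words in the $M_a,M_a^\dagger$ converge to traces $\tau$ of words in limiting operators $\mathsf M_a$ [13]. Each such trace is a finite sum over noncrossing partitions, and is a polynomial in the numbers $f(j\Delta t)$. For example, $\tau(\mathsf M_0^\dagger\mathsf M_0)=1-\gamma+\gamma f(\Delta t)^2$. We write $\|X\|_2^2=\tau(X^\dagger X)$ and $\hat X=X/\|X\|_2$.

## IV. Holographic deep thermalization

A record consists of runs of zeros that end in a jump, followed by a final run of zeros. The two kinds of segment correspond to

$$B_k=\mathsf M_1\mathsf M_0^k,\qquad A_k=\mathsf M_0^k\qquad(k\ge0).$$

Their weights are $S_k=\|A_k\|_2^2$ and $w_k=(q-1)\|B_k\|_2^2=S_k-S_{k+1}$. For $X=A$ or $B$, define

$$\omega^X_{kk'}=|\tau(\hat X_k^\dagger\hat X_{k'})|^2,\qquad\beta^X_{kk'}=\tau(\hat X_k\hat X_k^\dagger\hat X_{k'}\hat X_{k'}^\dagger).$$

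The decaying term in Eq. (1) is the coefficient

$$Z_K(n)=[x^ny^n]\,\frac{\mathcal A(x,y)}{1-\mathcal B(x,y)},\tag{3}$$

where

$$\mathcal A=\sum_{k,k'}S_kS_{k'}(\omega^A_{kk'})^Kx^ky^{k'},\qquad\mathcal B=\frac1{q-1}\sum_{k,k'}w_kw_{k'}(\omega^B_{kk'})^Kx^{k+1}y^{k'+1}.$$

To define the plateau, draw the following variables independently:

- $k_0,k_0'$ with law $S_k/\mu$, where $\mu=\sum_kS_k$;
- $k_i,k_i'$ with law $w_k$, for $i\ge1$;
- bits $\chi_i$ with mean $1/(q-1)$, for $i\ge0$.

Let $\omega_i,\beta_i$ be the kernels at $(k_i,k_i')$, of type $A$ for $i=0$ and of type $B$ otherwise. Set

$$Q_\infty=1+\sum_{i\ge0}(\beta_i-1)\prod_{l<i}\omega_l\chi_l,\qquad C_K=\mathbb E\,Q_\infty^K.\tag{4}$$

A series of this form is called a perpetuity [14]. Here $Q_\infty=\beta_0+\omega_0\chi_0Y$, and $Y$ has the same law as $\beta_1-1+\omega_1\chi_1Y'$, with $Y'$ an independent copy of $Y$. The moments therefore follow from a triangular linear recursion.

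**Theorem 1.** *Fix $q\ge2$, $K\ge1$ and $\Delta t>0$. There is $c>0$, depending only on $K$, such that*

$$\lim_{d\to\infty}\ \max_{1\le n\le d^c}\ \mathbb E_H\left|\frac{F^{(K)}(n)}{Z_K(n)+C_KF^{(K)}_{\rm Haar}}-1\right|=0 .$$

*Moreover, $1\le C_K<\infty$ and $Z_K(n)=e^{-\kappa_Kn+o(n)}$, where $\kappa_K=2\ln x_*>0$ and $x_*=\sup\{x>0:\mathcal B(x,x)<1\}$.*

The proof is in Appendices A and B. Two trajectories with the same sequence of jumps can retain an overlap of order one, and such pairs give $Z_K$. A typical pair has a Gaussian overlap of variance $Q_\infty/d$. The variance differs from $1/d$ because the most recent Kraus operators, which are not unitary, distort the two states in correlated directions.

The theorem gives a sharp threshold. For any $\eta>0$, the ratio $F^{(K)}/F^{(K)}_{\rm Haar}$ diverges in probability when $n\le(1-\eta)n_*$. It converges in probability to $C_K$ when $(1+\eta)n_*\le n\le d^c$.

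**Theorem 2.** *As $\Delta t\to\infty$, we have $Z_K(n)\to q^{-n}$, $\kappa_K\to\ln q$, and*

$$C_K\to\gamma\sum_{j\ge0}q^{-j}(1+\gamma j)^K.\tag{5}$$

Appendix C contains the proof. For $K=1$, Eq. (5) equals $1+1/q$, as in the exact circuit result [3]. For large $q$ it equals $1+(2^K-1)/q+O(q^{-2})$, so the saturation value used in Refs. [3,4] is the first-order expansion of Eq. (5).

For one bath qubit the difference is large. At $K=2,3,10$, Eq. (5) gives $11/4$, $51/8$ and about $4\times10^5$, whereas the first-order values are $5/2$, $9/2$ and $512.5$. An excess over the first-order value at high $K$ thus occurs even for a completely nonlocal Hamiltonian.

## V. Zeno effect

When measurements are frequent, jumps are rare and the system evolves almost unitarily between them. The last jumps of two trajectories then typically occur at very different times, and the intervening evolution decorrelates their distortions.

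**Theorem 3.** *As $\Delta t\to0$,*

$$\kappa_K=2\gamma\Delta t^2(1+o(1)),\qquad C_K=1+\frac{I_K}{\sqrt q}\Delta t+o(\Delta t),$$

*where*

$$I_K=\frac12\int_{-\infty}^\infty\left[(1+f(t)^2)^K-1+Kf(t)^2\right]dt .$$

The proof is in Appendix D 1. For example, $I_1=16/(3\pi)$. Combining Theorems 1 and 3 removes the requirement that the bath grow with $K$ and $1/\epsilon$.

**Corollary.** *Take one bath qubit. For every $K$ and $\epsilon>0$ there is an interval $\Delta t$, independent of $n_{\rm s}$, with the following property. For any $\eta>0$, after $\lceil(1+\eta)n_*\rceil$ rounds the ensemble is an $\epsilon$-approximate $K$-design, with probability tending to one over $H$ as $n_{\rm s}\to\infty$. As $\epsilon\to0$, the interval can be chosen so that*

$$n_*\Delta t=(1+o(1))\,\frac{KI_K\ln2}{\sqrt2}\,\frac{n_{\rm s}}{\epsilon}.$$

Equation (2) also contains both thresholds estimated in Ref. [4]. For long intervals it gives $n_{\rm sat}=Kn_{\rm s}/n_{\rm b}$. For short intervals, substituting $\Delta t=T/n$ gives $n_{\rm Zeno}=2\gamma T^2/(Kn_{\rm s}\ln2)$. Both statements take $d\to\infty$ before the limit in $\Delta t$.

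We now let $H$ be any Hamiltonian, and fix $d$ and $T$. For $a\ne0$, the matrix $M_aM_0^{-1}$ is analytic near $\Delta t=0$ and vanishes there. Let $m\ge1$ be the lowest order at which one of these matrices has a Taylor coefficient that is not a multiple of the identity. (If there is no such order, $F^{(K)}=1$ for large $n$.) Then

$$M_aM_0^{-1}=\lambda_a(\Delta t)+\Delta t^mL_a+O(\Delta t^{m+1}),$$

with $\lambda_a$ a scalar polynomial of degree less than $m$. Let $H_{00}=\langle0|H|0\rangle$, and let $\langle\cdot\rangle_t$ be the expectation in $\psi_t=e^{-iH_{00}t}\psi$. Put $\phi_a(t)=1$ if $\lambda_a\not\equiv0$, and $\phi_a(t)=|\langle L_a\rangle_t|^2/\langle L_a^\dagger L_a\rangle_t$ otherwise, with $0/0=0$.

**Theorem 4.** *For every Hamiltonian, initial state and order $K$,*

$$\lim_{n\to\infty}n^{2m-1}\left(1-F^{(K)}\right)=2T^{2m-1}\sum_{a\ne0}\int_0^T\left(\langle L_a^\dagger L_a\rangle_t-|\langle L_a\rangle_t|^2\right)\sum_{r=0}^{K-1}\phi_a(t)^r\,dt .$$

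Appendix D 2 gives the proof. The Zeno exponent is thus $\alpha=2m-1$ whenever the right-hand side is nonzero. The cases bounded in Ref. [4] correspond to $m=1$ and $m=2$.

Consider the Ising chain of Ref. [4], with transverse field $J_x$, coupling $J_{zz}$ and the bath at one end. Here $m=2$. The only nonscalar $L_a$ is $J_xJ_{zz}\sigma^z$ plus a constant, where $\sigma^z$ acts on the system spin next to the bath. Hence

$$1-F^{(K)}=2KJ_x^2J_{zz}^2\,\frac{T^3}{n^3}\int_0^T\left(1-\langle\sigma^z\rangle_t^2\right)dt+o(n^{-3}).$$

## VI. Conclusion

For a fixed GUE Hamiltonian, the frame potential of HDT is determined by a renewal process of jumps. This gives the design time and the plateau at every measurement interval. Frequent measurement slows randomization, but it improves the final ensemble enough that one bath qubit suffices.

Theorems 1–3 concern nonlocal Hamiltonians, fixed $K$ and $n\le d^c$. We have not treated the limit $n\to\infty$ at fixed $d$ and $\Delta t$. For local Hamiltonians we have proved only Theorem 4, and their plateau remains open.

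## Appendix A: Renewal structure

Throughout the appendices, $C$ denotes a constant that may change from line to line.

Let $E_{ab}$ be the matrix units of the bath and $\mathsf H$ a standard semicircular operator. Let $\varphi$ be the trace on the reduced free product of the algebras they generate. With $\mathsf U=e^{-i\mathsf H\Delta t}$, the limiting operators are $\mathsf M_a=E_{0a}\mathsf UE_{00}$, and $\tau=q\varphi$ on the corner cut out by $E_{00}$. Equivalently [13], $\mathsf H$ has blocks

$$\mathsf H_{ab}=(\ell_{ab}+\ell_{ba}^\dagger)/\sqrt q,\tag{A1}$$

where the $\ell_{ab}$ are isometries with orthogonal ranges and $\tau$ is the vacuum state. The numbers $p_z=\|\mathsf M_z\|_2^2$ form a probability distribution on records of each length.

We use the following inequality [15, Lemma 3.5]. A *reduced word* is an alternating product of centered elements of the two free factors. Choose in each factor an orthonormal basis that contains $1$ and spans a dense $*$-subalgebra. Let $X$ be a combination of reduced words of length at most $L$ in these bases. For each factor, sum the squared norms of the basis letters that occur, and let $\Lambda^2$ be the larger sum. Then

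$$\|X\|\le(2L+1)^{3/2}\Lambda\,\varphi(X^\dagger X)^{1/2}.\tag{A2}$$

**Lemma 5.** *Every record of length $n\ge1$ satisfies $p_z\ge e^{-Cn}$ and $\|\mathsf M_z\|\le Cn^3\sqrt{p_z}$. The spectral radius $\rho$ of $\mathsf M_0$ lies in $(0,1)$, and both $S_k$ and $w_k$ equal $\rho^{2k}e^{o(k)}$.*

*Proof.* We have $\mathsf M_z=E_{0z_n}\mathsf UE_{0z_{n-1}}\cdots E_{0z_1}\mathsf UE_{00}$. Its component along reduced words with $n$ letters from the algebra of $\mathsf H$ is obtained by centering every $\mathsf U$ and every interior matrix unit. This component is orthogonal to the rest, so

$$p_z\ge\left[(\gamma/q)(1-f(\Delta t)^2)\right]^n .$$

Next, truncate the Taylor series of $\mathsf M_z$ at total degree $D$ in $\mathsf H$. Since

$$\sum_{j>D}x^j/j!\le e^{-2D+e^2x}\qquad(x\ge0),\tag{A3}$$

the remainder has norm at most $\sqrt{p_z}$ for some $D\le Cn$. The truncation consists of reduced words of length at most $2n+1$. The orthonormal Chebyshev polynomial of degree $j$ has norm $j+1$, so $\Lambda\le CD^{3/2}$. Equation (A2) now gives the norm bound.

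The lower bound on $p_z$ implies $\rho>0$. Suppose that $\mathsf M_0$ had a spectral value $\lambda$ with $|\lambda|=1$. There would be unit vectors $\xi=E_{00}\xi$ with $(\mathsf M_0-\lambda)\xi\to0$, and hence $(\mathsf U-\lambda)\xi\to0$. The spectral projection $\Pi$ of $\mathsf U$ on any arc around $\lambda$ would then satisfy $\|\Pi E_{00}\|=1$. But free projections whose traces sum to less than one have a product of norm less than one [13], and $\varphi(\Pi)$ can be made arbitrarily small. So $\rho<1$.

Finally, $S_k\le\|\mathsf M_0^k\|^2\le Ck^6S_k$, so the spectral radius formula gives the claim for $S_k$. The claim for $w_k$ follows from

$$w_k\le S_k=\sum_{j\ge0}w_{k+j}\le w_k\sum_{j\ge0}\|\mathsf M_0^j\|^2.\qquad\blacksquare$$

Read a record backward in time. It has a final run of $k_0$ zeros, and then $j(z)$ jumps $a_1,a_2,\dots$, where $a_i$ is preceded in time by $k_i$ zeros. For two records, let $\omega_i,\beta_i$ be the kernels at $(k_i,k_i')$, and define

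$$g=\tau(\hat{\mathsf M}_z^\dagger\hat{\mathsf M}_{z'}),\qquad Q=\tau(\hat{\mathsf M}_z\hat{\mathsf M}_z^\dagger\hat{\mathsf M}_{z'}\hat{\mathsf M}_{z'}^\dagger).$$

**Lemma 6.** *We have $p_z=S_{k_0}\prod_{i=1}^{j(z)}[w_{k_i}/(q-1)]$. If $z$ and $z'$ have the same sequence of jumps, then $|g|^2=\prod_{i=0}^{j(z)}\omega_i$, and otherwise $g=0$. If $J$ is the number of final jumps on which they agree, then*

$$Q=1+\sum_{i=0}^J(\beta_i-1)\prod_{l<i}\omega_l .\tag{A4}$$

*Proof.* The GUE is invariant under conjugation by $\mathrm{diag}(1,V_1,\dots,V_{q-1})$ for unitaries $V_a$. This fixes $M_0$ and sends $M_a$ to $V_aM_a$. Take the $V_a$ to be independent and Haar distributed. By asymptotic freeness [13], no trace changes if we replace $\mathsf M_a$ by $v_a\mathsf M_a$ for $a\neq0$. Here the $v_a$ are free Haar unitaries, free from the algebra $\mathcal N$ generated by all the $\mathsf M_a$. By permutation symmetry, the law of $(\mathsf M_0,\mathsf M_a)$ is the same for all $a\neq0$.

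Put $X_0=\mathsf M_0^{k_0}$, $X_i=\mathsf M_{a_i}\mathsf M_0^{k_i}$ and $h_i=v_{a_1}\cdots v_{a_i}$. After the replacement,

$$\mathsf M_z=X_0\,(h_1X_1h_1^\dagger)\cdots(h_jX_jh_j^\dagger)\,h_j .$$

The algebras $h\mathcal Nh^\dagger$ are free for distinct elements $h$ of the free group on the $v_a$. If $y$ lies in the algebra they generate and $h\ne1$, then $\tau(yh)=0$. Thus $\tau(\mathsf M_z^\dagger\mathsf M_{z'})$ vanishes unless the jump sequences coincide. When they do, freeness factorizes it into $\prod_i\tau(X_i^\dagger X_i')$. This proves the first two claims.

For the last claim, write $\hat{\mathsf M}_z\hat{\mathsf M}_z^\dagger=\hat X_0\sigma\hat X_0^\dagger$, and likewise for $z'$. The operators $\sigma,\sigma'$ have trace one and are jointly free from $y=\hat X_0^\dagger\hat X_0'$. Therefore

$$Q=\tau(y^\dagger\sigma y\sigma')=\tau(y^\dagger y)+|\tau(y)|^2[\tau(\sigma\sigma')-1]=\beta_0+\omega_0[\tau(\sigma\sigma')-1].$$

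If a record has no further jump, its $\sigma$ equals $1$. If $a_1\ne a_1'$, then $\sigma$ and $\sigma'$ are free. In both cases the bracket vanishes. If $a_1=a_1'$, we remove the conjugation by $v_{a_1}$ and repeat the argument with $X_1,X_1'$. $\blacksquare$

Under $p$, the jumps form a renewal process with holding time $k+1$ of probability $w_k$, and with independent uniform labels. Let $\mathbb E_p$ average over independent records of length $n$ with law $p$.

**Lemma 7.** *(i) $\mathbb E_p|g|^{2K}=Z_K(n)=e^{-\kappa_Kn+o(n)}$, with $\kappa_K=2\ln x_*>0$. (ii) For every integer $r\geq1$, $\mathbb E_pQ^r\to\mathbb EQ_\infty^r<\infty$ as $n\to\infty$. (iii) $\max_j\Pr_p[j(z)=j]\to0$ as $n\to\infty$.*

*Proof.* The operator $B_1$ has a nonzero component with two letters from the algebra of $\mathsf H$, and $B_0$ has none. So they are not proportional, and $\mathbb E\omega_1<1$ in the notation of Eq. (4).

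(i) The first equality follows from Lemma 6. The series $\mathcal A(x,x)$ and $\mathcal B(x,x)$ have radius of convergence $\rho^{-2}>1$, and $\mathcal B(1,1)<1$. Hence $1<x_*\le\rho^{-2}$. On the diagonal $y=x$, both $\mathcal A/(1-\mathcal B)$ and $1/(1-\mathcal B)$ have radius of convergence $x_*$.

Let $Z_{nn'}$ be the coefficient array of either series. It is a sum of $p_zp_{z'}|g|^{2K}$ over records of lengths $n$ and $n'$, restricted in the second case to records that end in a jump. It is therefore positive semidefinite, and

$$\sum_nZ_{nn}x^{2n}\le\sum_{n,n'}Z_{nn'}x^{n+n'}\le\Big(\sum_n\sqrt{Z_{nn}}\,x^n\Big)^2 .$$

So $\limsup Z_{nn}^{1/n}=x_*^{-2}$ in both cases. The diagonal coefficients of $1/(1-\mathcal B)$ are positive and supermultiplicative, so their limit exists. They bound $Z_K(n)$ from below, which proves (i).

(ii) The probability of at least $i$ jumps with prescribed $k_0,\dots,k_i$ is $S_{k_0}w_{k_1}\cdots w_{k_i}$ times the probability of a renewal at the remaining time. That last factor is at most one, and it tends to $1/\mu$ by the renewal theorem [16]. Thus each finite partial sum of Eq. (A4) converges in law to that of Eq. (4). Each term also has $L^r$ norm at most $\mu^{2/r}$ times that of the corresponding term of Eq. (4).

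By Lemma 5, $\beta_i$ is polynomially bounded in $k_i,k_i'$, which have exponential tails. Since $0\le\omega_l\le1$, the $i$th term has $L^r$ norm at most $C(\mathbb E\omega_1)^{i/r}$. This is summable for every $r$, which proves (ii).

(iii) The holding time is nonconstant and has finite variance, so the central limit theorem for renewal counts applies [16]. $\blacksquare$

## Appendix B: Finite system size

Asymptotic freeness concerns words of fixed length. Theorem 1 needs growing words, with relative errors.

Put $k_{\max}=\lceil(K+2)\ln d/(2\ln\rho^{-1})\rceil$. Call a record *admissible* if it has no run of more than $k_{\max}$ zeros. Deleting one letter splits an admissible record $z$ into admissible pieces $z^+$ and $z^-$. In the product formula for $p_z$, this replaces one factor by at most two. Lemma 5 then gives

$$p_{z^+}p_{z^-}\le d^{o(1)}p_z,\tag{B1}$$

uniformly in $z$.

We write $O_*(x)$ for a quantity bounded by $n^Cd^{o(1)}x$, uniformly over admissible records of length at most $n\le d^{1/6}$. The exponent $C$ depends only on the number of factors and the order of the moment involved. Let $\mathrm{tr}=\mathrm{Tr}/d$.

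**Lemma 8.** *Let $W$ be a product of $r$ factors of the form $M_z/\sqrt{p_z}$ or its adjoint, each with its own admissible record. Let $\mathsf W$ be the same product of limiting operators. Then $\|\mathsf W\|=O_*(1)$, and for every fixed $m$,*

$$\|\mathrm{tr}\,W-\tau(\mathsf W)\|_{L^m}=O_*(1/d).$$

*Proof.* The norm bound follows from Lemma 5. To estimate the mean, we compare Gaussian and free operators on low-particle sectors of Fock space, an approach also used in Ref. [17].

Introduce bosonic modes $b_{\lambda,ij}$, with $\lambda=(a,b)$ and $1\le i,j\le d$. On Fock space tensored with $\mathbb C^d$, define $(R_\lambda)_{ij}=b_{\lambda,ij}^\dagger/\sqrt d$. The blocks $(R_{ab}+R_{ba}^\dagger)/\sqrt q$ have commuting entries, whose vacuum moments are those of $H$. Moreover,

$$(R_\lambda^\dagger R_\nu)_{jl}=\delta_{\lambda\nu}\delta_{jl}+\frac1d\sum_ib^\dagger_{\nu,il}b_{\lambda,ij}.$$

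As a matrix in $(\lambda,j)$ and $(\nu,l)$, the last sum adds up one swap operator per particle. On the $s$-particle sector $\mathcal K_s$ it therefore has norm at most $s$. For $s<D\le d/2$, the row operator $(R_\lambda)_\lambda:\mathcal K_s^{\oplus q^2}\to\mathcal K_{s+1}$ is thus within $D/d$ of the isometry in its polar decomposition.

For $s\ge D$, redefine $\mathcal K_{s+1}=\mathcal K_s^{\oplus q^2}$, and let both the row operator and the isometry be the identity map. The components of the isometry have orthogonal ranges, and their adjoints annihilate $\mathcal K_0=\mathbb C^d$. Through Eq. (A1) they give a copy of $\mathsf H$, with $\tau$ the normalized trace over $\mathcal K_0$. The modified $R_\lambda$ give a bounded Hermitian operator $H'$ with

$$\|H'-\mathsf H\|\le CD/d .$$

For every polynomial of degree at most $D$ in the blocks of $H'$, the normalized trace over $\mathcal K_0$ equals the GUE expectation of $\mathrm{tr}$.

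Choose $D=\lceil C(n+\ln d)\rceil$ with $C$ large, and let $W'$ be the word $W$ built from $H'$. Gaussian concentration gives $\mathbb Ee^{t\|H\|}\le e^{Ct}$ for $0\le t\le d$. By Eq. (A3) and $p_z\ge e^{-Cn}$, the Taylor remainders of $W$ and $W'$ beyond degree $D$ have expected norm at most $1/d$. Hence

$$|\mathbb E\,\mathrm{tr}\,W-\tau(\mathsf W)|\le\|W'-\mathsf W\|+2/d .$$

Each letter of $W'$ differs from the corresponding $\mathsf M_a$ or $\mathsf M_a^\dagger$ by at most $CD/d$. Expand in these differences. A term with $j$ differences contains at most $r+j$ unbroken pieces. Lemma 5 and Eq. (B1) give

$$\|W'-\mathsf W\|\le(Cn^3)^r\sum_{j\ge1}\binom{rn}{j}\left(\frac{n^3Dd^{o(1)}}{d}\right)^j=O_*(1/d),$$

because $n^4Dd^{-1+o(1)}\to0$. This proves the estimate for the mean.

For the fluctuations, we use the Gaussian Poincaré inequality $\|h-\mathbb Eh\|_{L^m}\le C\|\,|\nabla h|\,\|_{L^m}$ [18]. The map $H\mapsto M_a$ is $\Delta t$-Lipschitz in the Hilbert–Schmidt norm. In standard Gaussian coordinates, this gives

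$$|\nabla\,\mathrm{tr}\,W|\le\frac Cd\sum_i\left(\mathrm{tr}\,W_i^\dagger W_i\right)^{1/2},$$

where $W_i$ is $W$ with its $i$th letter deleted and the two remaining parts exchanged. By Eq. (B1), $W_i$ is a word of the type in the lemma, times a scalar of size at most $d^{o(1)}$. The estimate for the mean then gives

$$\mathbb E(\mathrm{tr}\,W_i^\dagger W_i)^m\le\mathbb E\,\mathrm{tr}(W_i^\dagger W_i)^m=O_*(1).\qquad\blacksquare$$

**Proof of Theorem 1.** We use finitely many moments, whose orders depend only on $K$. Choose $c\le1/6$ so that every resulting $O_*(d^{-1/2})$ tends to zero for $n\le d^c$. It suffices to treat sequences $n=n(d)$ that are constant or tend to infinity.

*Step 1: Long runs.* Inadmissible records exist only when $n>k_{\max}$, and their total Born probability is at most $n\|M_0^{k_{\max}}\|^2$. By Lemma 8, the mean of this bound is at most $nd\,S_{k_{\max}}O_*(1)=O_*(d^{-K-1})$. Their probability under $p$ obeys the same estimate. Discarding them changes $F^{(K)}$ and $Z_K$ by $o(d^{-K})$ in mean. By Lemma 7(ii), it changes the moments of $Q$ by $o(1)$. We now keep only admissible records.

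*Step 2: Gaussian overlaps.* The GUE is invariant under rotations of the system, so we may take $\psi$ to be Haar random. For a pair of records put

$$X=\frac{M_z^\dagger M_{z'}}{\sqrt{p_zp_{z'}}},\qquad\mathring X=X-g,\qquad\zeta=\sqrt d\,\langle\psi|\mathring X|\psi\rangle .$$

Exchanging the records conjugates $\zeta$. For any $r$ pairs,

$$\mathbb E_\psi\prod_{i=1}^r\zeta_i=\frac{d^{r/2}}{d(d+1)\cdots(d+r-1)}\sum_{\pi\in\mathfrak S_r}\ \prod_{\text{cycles of }\pi}\mathrm{Tr}\prod_{i\in\text{cycle}}\mathring X_i .$$

By Lemma 8, a fixed point of $\pi$ contributes $O_*(1)$ and a longer cycle contributes $O_*(d)$, in every $L^m$. Only pairings survive. Up to an error $O_*(d^{-1/2})$, the joint moments of the $\zeta_i$ are those of centered Gaussian variables with covariances $\tau(\mathring{\mathsf X}_i\mathring{\mathsf X}_j)$. Here $\mathring{\mathsf X}_i$ is the limiting counterpart of $\mathring X_i$.

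*Step 3: Normalization.* Let $\pi_z=P_z/p_z$. The pair $(z,z')$ contributes

$$p_zp_{z'}(\pi_z\pi_{z'})^{1-K}|g+\zeta/\sqrt d|^{2K}$$

to $F^{(K)}$, and this is at most $p_zp_{z'}\pi_z\pi_{z'}$. Step 2, applied to the pair $(z,z)$, shows that $|\pi_z-1|\le d^{-1/4}$ outside an event of probability $O_*(d^{-2K-2})$. On the exceptional events we use the Cauchy–Schwarz inequality. We obtain

$$F^{(K)}=(1+O(d^{-1/4}))\,\mathbb E_p|g+\zeta/\sqrt d|^{2K}+e,\qquad\mathbb E|e|=o(d^{-K}).\tag{B2}$$

*Step 4: Summation.* For every $\eta>0$,

$$\big||x+y|^{2K}-|x|^{2K}\big|\le\eta|x|^{2K}+C_\eta|y|^{2K}.\tag{B3}$$

If $n$ is constant, so is $Z_K(n)>0$, and Eqs. (B2) and (B3) complete the proof. Suppose now that $n\to\infty$, and put $\nu=j(z')-j(z)$.

All pairs with $g\ne0$ have $\nu=0$. Step 2 and Lemma 7(ii,iii) give

$$\mathbb E\,\mathbb E_p[1_{\nu=0}|\zeta|^{2K}]\le C\,\mathbb E_p[1_{\nu=0}Q^K]+o(1)\to0 .$$

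By Eq. (B3), the pairs with $\nu=0$ contribute $Z_K(n)$, with mean absolute error $o(Z_K(n)+d^{-K})$.

The other pairs contribute $d^{-K}\Omega$, where $\Omega=\mathbb E_p[1_{\nu\ne0}|\zeta|^{2K}]$. Traces are unchanged when all jump operators are multiplied by a common phase. So a word has zero trace unless it contains equally many jump operators and adjoints of jump operators. For $\nu\ne0$, the Gaussian variable of Step 2 is therefore circularly symmetric, with variance $Q$. It follows that $\mathbb E\Omega\to K!\,C_K$.

By the same symmetry, the Gaussian variables of two pairs are independent when $|\nu_1|\ne|\nu_2|$. The event $|\nu_1|=|\nu_2|$ has vanishing probability by Lemma 7(iii), and its contribution to $\mathbb E\Omega^2$ vanishes by Lemma 7(ii). Thus $\mathrm{Var}\,\Omega\to0$.

Since $F^{(K)}_{\rm Haar}\sim K!/d^K$, we have shown that

$$\mathbb E\big|F^{(K)}-Z_K(n)-C_KF^{(K)}_{\rm Haar}\big|=o(Z_K(n)+d^{-K}).$$

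Taking $n=\lfloor d^c\rfloor$ and using $F^{(K)}\ge F^{(K)}_{\rm Haar}$ gives $C_K\ge1$. The theorem follows. $\blacksquare$

## Appendix C: Long intervals

We prove Theorem 2. Relative to the uniform measure on the circle, the spectral density of $\mathsf U$ is $1+2\sum_{k\ge1}f(k\Delta t)\cos k\vartheta$. It tends uniformly to one, because $f(t)=O(t^{-3/2})$. Every fixed trace therefore tends to its value for a Haar unitary $\mathsf U$.

For a Haar unitary, $\mathsf M_0$ can also be multiplied by a free Haar unitary. The proof of Lemma 6 then applies one letter at a time. The moments of two free projections give $\|\mathsf M_a\|_2^2=1/q$ and $\tau((\hat{\mathsf M}_a\hat{\mathsf M}_a^\dagger)^2)=1+\gamma$. Consequently

$$p_z=q^{-n},\qquad g=\delta_{zz'},\qquad Q=1+\gamma J',$$

where $J'$ is the number of final outcomes on which the records agree. As $n\to\infty$, $\Pr[J'=j]\to\gamma q^{-j}$. This gives $Z_K(n)=q^{-n}$ and the value in Eq. (5). Also, $\mathcal B(x,x)=(q-1)x^2/(q^2-x^2)$ for $x<q$, so $x_*=\sqrt q$.

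It remains to exchange the limit $\Delta t\to\infty$ with the infinite sums. For large $\Delta t$, the orthonormal trigonometric polynomials in $\mathsf U$ of degree at most $n$ have norm at most $C\sqrt n$. Equation (A2), applied in this basis, shows that $\|\mathsf M_z\|\le Cn^3\sqrt{p_z}$ with $C$ independent of $\Delta t$.

Given $\eta>0$, apply this to one sufficiently large fixed power of $\mathsf M_0$, for which $S_k\to q^{-k}$. Submultiplicativity gives $\|\mathsf M_0^k\|^2\le C_\eta(q^{-1}+\eta)^k$ for all $k$, uniformly for large $\Delta t$. In addition, the $\beta_i$ have uniform polynomial bounds and $\mathbb E\omega_1$ stays away from one. Dominated convergence applies to $C_K$, and to $\mathcal B(x,x)$ for $x<q$. The latter is strictly increasing in $x$, so $x_*$ converges as well. $\blacksquare$

## Appendix D: Zeno effect

### 1. Short intervals

We prove Theorem 3 by an estimate of weak-coupling type [19]. Write $\delta=\Delta t$, and put

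$$u=e^{-i\delta\mathsf H_{00}},\qquad\mathsf C=\sqrt q\,\mathsf H_{10},\qquad V=\sum_{a\ne0}\mathsf H_{a0}^\dagger\mathsf H_{a0}-\gamma .$$

The operator $\mathsf C$ is standard circular, and $\mathsf C,V$ are jointly free from $u$. We have $\tau(V)=0$ and $\tau(V^2)=\gamma/q$. The numbers $f_j=\tau(u^j)=f(j\delta/\sqrt q)$ satisfy

$$\sum_{j\in\mathbb Z}|f_j|\le C/\delta,\qquad\delta\sum_{j\in\mathbb Z}f_j^{2r}\to\sqrt q\int_{\mathbb R}f^{2r}.$$

Taylor expansion in operator norm gives

$$\mathsf M_1=-i\delta q^{-1/2}(\mathsf C+O(\delta)),\qquad\mathsf M_0=e^{-\gamma\delta^2/2}u\left(1-\tfrac12\delta^2V+O(\delta^3)\right).$$

Define $G_k=e^{\gamma k\delta^2/2}u^{-k}\mathsf M_0^k$ and $D_k=\frac12\delta^2u^{-k}Vu^k$. Then $G_{k+1}=(1-D_k+O(\delta^3))G_k$.

*Cancellation.* In the $L^2$ space generated by $u$ and $V$, let $\Pi$ project onto reduced words whose first letter is a function of $V$. Then $(1-\Pi)V(1-\Pi)=0$ and $\Pi u^j\Pi=f_j\Pi$. The projections $\Pi_j=u^{-j}\Pi u^j$ satisfy $\|\Pi_i\Pi_j\|=|f_{i-j}|$, so any sum of distinct $\Pi_j$ has norm at most $C/\delta$.

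Write $D_j=\Pi_jD_j+(1-\Pi_j)D_j\Pi_j$ and apply the operator Cauchy–Schwarz inequality to each part. For every interval $I$ of indices,

$$\Big\|\sum_{j\in I}D_j\Big\|\le C\delta^{3/2}|I|^{1/2}.\tag{D1}$$

Fix $t_0>0$ and consider indices at most $t_0\delta^{-2}$. There $\|G_k\|\le C$ and $\|G_{k+1}-G_k\|\le C\delta^2$. Summation by parts with Eq. (D1) gives

$$\|G_k-G_j\|\le C\delta^{3/2}|k-j|^{1/2}.\tag{D2}$$

In particular $\|G_k-1\|\le C\sqrt\delta$. Next,

$$G_k-1+\sum_{j<k}D_j=-\sum_{j<k}D_j(G_j-1)+O(\delta).$$

Divide the sum on the right into blocks of length about $\delta^{-3/2}$. By Eq. (D2), freezing $G_j$ on each block costs $O(\delta^{3/4})$ in total. By Eq. (D1), each of the $O(\delta^{-1/2})$ frozen blocks then contributes $O(\delta^{5/4})$. Hence

$$G_k=1-\sum_{j<k}D_j+O(\delta^{3/4})\qquad(k\le t_0\delta^{-2}).\tag{D3}$$

*Bounds for all indices.* Let $\Xi$ denote any factor that, for every $\eta>0$, is at most $C_\eta e^{\eta(k+k')\delta^2}$ once $\delta$ is small enough. We omit $k'$ when only one index occurs. Since $G_{k+j}=u^{-k}G_ju^kG_k$, multiplying blocks of length $\lfloor\delta^{-2}\rfloor$ gives $\|G_k^{\pm1}-1\|\le\sqrt\delta\,\Xi$. Therefore

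$$\hat A_k=u^k+O(\sqrt\delta\,\Xi),\qquad\hat B_k=-i\mathsf Cu^k+O(\sqrt\delta\,\Xi).$$

Also $\mu\sim1/(\gamma\delta^2)$ and $w_k\le C\delta^2S_k$. So both laws $S_k/\mu$ and $w_k$ are at most $\delta^2e^{-\gamma k\delta^2}\Xi$.

We use freeness, $\tau((\mathsf C\mathsf C^\dagger)^2)=2$, and the identity

$$\beta^A_{kk'}-1=\tau\big[(\hat A_k\hat A_k^\dagger-1)(\hat A_{k'}\hat A_{k'}^\dagger-1)\big].$$

They give

$$\omega^{A},\ \omega^B\le2f_{k-k'}^2+\delta\,\Xi,\qquad|\beta^A-1|\le\delta\,\Xi,\qquad|\beta^B-2|\le\sqrt\delta\,\Xi.\tag{D4}$$

*The rate.* Put $x=e^{\lambda\delta^2}$. For fixed $\lambda<\gamma$, Eq. (D4) gives $\mathcal B(x,x)=O(\delta)$. For fixed $\lambda>\gamma$ and small $\delta$, the sequence $S_kx^k$ grows exponentially, so $\mathcal B(x,x)=\infty$. Thus $\kappa_K\sim2\gamma\delta^2$.

*The plateau.* Equation (D4) gives $\mathbb E\omega_i=O(\delta)$. It also shows that $Y\to1$ in every $L^r$, where $Q_\infty=\beta_0+\omega_0\chi_0Y$.

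Expand $Q_\infty^K$. Terms with two factors of $\beta_0-1$, or with both $\beta_0-1$ and $\omega_0$, have mean $O(\delta^2)$. Hence

$$C_K=1+K\,\mathbb E(\beta_0-1)+\frac1{q-1}\sum_{r=1}^K\binom Kr\mathbb E\omega_0^r+o(\delta).\tag{D5}$$

For $k,k'\le t_0\delta^{-2}$, Eq. (D3) and freeness give

$$\tau(\hat A_k^\dagger\hat A_{k'})=f_{k-k'}+O(\delta^{3/4}),$$

$$\beta^A_{kk'}-1=\frac\gamma q\,\delta^4\sum_{i=1}^k\sum_{i'=1}^{k'}f_{i-i'}^2+O(\delta^{5/4}).$$

In this range $S_k/\mu\sim\gamma\delta^2e^{-\gamma k\delta^2}$. By Eq. (D4), the remaining indices contribute at most $C\delta e^{-\gamma t_0/2}$ to the means in Eq. (D5). Letting first $\delta\to0$ and then $t_0\to\infty$ gives

$$\mathbb E\omega_0^r=\frac{\gamma\sqrt q}{2}\,\delta\int_{\mathbb R}f^{2r}+o(\delta),\qquad\mathbb E(\beta_0-1)=\frac{\delta}{2\sqrt q}\int_{\mathbb R}f^2+o(\delta).$$

The second formula uses $\mathbb E\min(k_0,k_0')\sim1/(2\gamma\delta^2)$. Substitution in Eq. (D5) proves Theorem 3. $\blacksquare$

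### 2. Arbitrary Hamiltonians

We prove Theorem 4. Let $\epsilon_z=1-|\langle\psi_{0\cdots0}|\psi_z\rangle|^2$ be the infidelity with the no-jump state.

In a record with $j$ jumps, write each jump operator as $\lambda_aM_0+O(\Delta t^m)$, with $\lambda_a=O(\Delta t)$. The term containing only the scalars $\lambda_a$ is parallel to the no-jump state. Therefore

$$P_z\epsilon_z\le j^2(C\Delta t)^{2j}\Delta t^{2m-2}.$$

There are $\binom nj(q-1)^j$ such records. The sum of $P_z\epsilon_z$ is thus $O(\Delta t^{2m-1})$ over $j=1$ and $O(\Delta t^{2m})$ over $j\ge2$.

The probability of any jump is $O(\Delta t)$, and $1-|\langle\psi_z|\psi_{z'}\rangle|^{2K}\le2K(\epsilon_z+\epsilon_{z'})$. Pairs in which both records jump therefore contribute $O(\Delta t^{2m})$ to $1-F^{(K)}$. It follows that

$$1-F^{(K)}=2\sum_{z:\,j(z)=1}P_z\epsilon_z\sum_{r=0}^{K-1}(1-\epsilon_z)^r+O(\Delta t^{2m}).$$

Uniformly for $k\le n$, we have $M_0^k=e^{-iH_{00}k\Delta t}+O(\Delta t)$. For a single jump $a$ at time $t$, this gives

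$$M_z\psi=\lambda_aM_0^n\psi+\Delta t^m\left[e^{-iH_{00}(T-t)}L_a\psi_t+O(\Delta t)\right].$$

Projecting orthogonally to the no-jump state yields

$$P_z\epsilon_z=\Delta t^{2m}\left(\langle L_a^\dagger L_a\rangle_t-|\langle L_a\rangle_t|^2+O(\Delta t)\right).$$

The same expression for $M_z\psi$ shows that $1-\epsilon_z\to\phi_a(t)$ whenever $L_a\psi_t\ne0$. Where $L_a\psi_t=0$, the leading coefficient of $P_z\epsilon_z$ vanishes. By dominated convergence, the sum over jump times, divided by $\Delta t^{2m-1}$, tends to the integral in Theorem 4. $\blacksquare$
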